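\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exs}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\Reg}{\mathcal{N}}
\newcommand{\Wset}{\mathcal{W}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\Good}{\mathcal{G}}
\newcommand{\tail}{\overline{\Phi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}

\title{Nash equilibria of random bimatrix games\\ in linear expected time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Computing a Nash equilibrium of a two-player game is PPAD-complete, but a game with independent Gaussian or uniform payoffs usually has an equilibrium of small support. The known bounds on the exceptional probability are inverse powers of $\log n$, where $n$ is the number of strategies per player. This is far too large to pay for an exhaustive search, and B\'ar\'any, Vempala and Vetta left open whether an equilibrium can be found in polynomial \emph{expected} time. We settle this question for $n\times n$ games in both ensembles. Support enumeration runs in polynomial expected time, and a refinement of it always returns an exact equilibrium in expected time $O(n^2)$, which is linear in the size of the input. Both results follow from two tail bounds. For fixed $k\ge2$, an equilibrium with supports of size $k$ is absent with probability at most $\exp(-c_k(\log n)^{k-1})$. For $k=\lceil 2\log n/\log\log n\rceil$, it is absent with probability at most $\exp(-cn\log\log n)$. The proofs adapt the witness construction that Wainwright used to analyze support recovery by the Lasso.
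\end{abstract}

\section{Introduction}

Finding a Nash equilibrium is a basic computational task in game theory, economics and the study of complementarity problems. An equilibrium always exists~\cite{Nash}, but computing one is PPAD-complete~\cite{DGP}, even with two players~\cite{CDT}, and the Lemke--Howson algorithm can take exponentially many steps~\cite{SvS}. On the other hand, simply trying small supports first works well on many families of instances~\cite{PNS}. This contrast makes it natural to ask how hard the problem is on average.

To fix the setting, let $A,B\in\real^{n\times n}$ be the payoff matrices of the row and column players. A pair of probability vectors $(x,y)$ is a \emph{Nash equilibrium} if
\begin{equation}\label{EqnNash}
x_i>0\ \Longrightarrow\ (Ay)_i=\max_{i'}(Ay)_{i'},
\qquad
y_j>0\ \Longrightarrow\ (B^\top x)_j=\max_{j'}(B^\top x)_{j'} .
\end{equation}
We say that it has \emph{size $k$} if $x$ and $y$ each have exactly $k$ non-zero entries. We take the $2n^2$ payoffs to be independent, and either all $N(0,1)$ (the \emph{Gaussian ensemble}) or all uniform on an interval (the \emph{uniform ensemble}). Running time counts arithmetic operations, comparisons and memory accesses at unit cost. The question is whether an algorithm that always returns an exact equilibrium can have expected running time polynomial in $n$.

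\subsection{Overview of previous work}

A random game has a pure equilibrium with probability tending to $1-1/e$~\cite{GGN}. The expected number of all equilibria in the Gaussian ensemble is exponential in $n$, and is dominated by supports of linear size~\cite{MB}.

The work closest to ours is that of B\'ar\'any, Vempala and Vetta~\cite{BVV}, who studied the same two ensembles through the geometry of random polytopes. They showed that an equilibrium of size at most two exists with probability $1-O(1/\log n)$. They deduced that a search through supports of increasing size finishes in time $O(n^3\log\log n)$ with probability tending to one. For larger fixed sizes their failure bounds are still inverse powers of $\log n$, and they left open whether the expected running time is polynomial. The gap is a wide one: since a complete search takes exponential time, one needs failure probabilities that are exponentially small in $n$.

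Collevecchio, Lugosi, Vetta and Zhang~\cite{CLVZ} took up this question for win-lose games, whose payoffs are Bernoulli variables, and obtained polynomial expected time for most values of the Bernoulli parameter. We know of no such result for the Gaussian or the uniform ensemble. It is unlikely to come from smoothed analysis, because the problem remains PPAD-hard under randomized reductions after a random perturbation of the payoffs~\cite{CDT}, even one of constant magnitude~\cite{BBHR}.

Our method comes from a different area. Wainwright~\cite{Wai} located the threshold for support recovery by the Lasso with an argument now known as the primal-dual witness construction. One fixes a support, solves the optimality equations on it, and conditions on the data used in doing so. The remaining inequalities then involve linear forms in fresh randomness, and the behavior of their maximum decides whether the candidate is a solution. The conditions~\eqref{EqnNash} have the same complementarity structure. For games, the resulting factorization is implicit in~\cite{BVV,MB}.

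\subsection{Our contributions}

Let $k_n=\lceil2\log n/\log\log n\rceil$. We prove that, in both ensembles and for all large $n$,
\begin{align}
\Prob[\text{no equilibrium of size }k]&\le\exp\big(-c_k(\log n)^{k-1}\big)\qquad\text{for each fixed }k\ge2,\label{EqnIntroA}\\
\Prob[\text{no equilibrium of size }k_n]&\le\exp(-c\,n\log\log n).\label{EqnIntroB}
\end{align}
The first bound, with $k=3$, pays for a search up to size $k_n$. The second pays for a complete search. Support enumeration therefore has polynomial expected running time, which answers the question of~\cite{BVV}. The equilibria of size three that we construct are also easy to locate, and this gives an algorithm with expected running time $O(n^2)$. That is faster than the bound of~\cite{BVV}, which holds only with high probability.

For both bounds, we show that a typical game has many witnesses, so that it is far from every game with no equilibrium of the given size. Concentration of measure then shows that games of the latter kind are rare. This way of amplifying a second moment estimate goes back to Bollob\'as~\cite{Bol}. Witnesses with disjoint supports suffice for~\eqref{EqnIntroA}. They do not suffice for~\eqref{EqnIntroB}, since there are at most $n/k_n$ of them. We use instead about $n^2$ overlapping witnesses, and keep track of the slack in their off-support inequalities. Almost all of these inequalities have a large slack. The few with a small slack involve entries that are rarely shared by two witnesses.

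Section~\ref{SecPrelim} defines the witnesses and estimates the first two moments of their number. Section~\ref{SecMain} states the tail bounds, derives the algorithmic consequences, and gives the proofs. Section~\ref{SecDiscussion} describes what remains open. Calculations specific to each ensemble are in the appendices.

\section{Some preliminary analysis}\label{SecPrelim}

We first recall how to test a pair of supports. We then single out a class of pairs that pass this test with room to spare, and count them.

Write $L=\log n$. Let $\varphi$ and $\tail$ be the density and the upper tail function of $N(0,1)$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $A_{ST}$ is the submatrix of $A$ with rows $S$ and columns $T$. An increasing affine change of the payoffs does not affect~\eqref{EqnNash}, so we take the uniform payoffs to lie in $[-1,0]$. Then $A=\psi(G)$ and $B=\psi(G')$ entrywise, where $G$ and $G'$ are independent standard Gaussian matrices, and we define $\psi$ and a sign $\sigma$ by
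\[
\psi(t)=t,\quad\sigma=+1\quad\text{(Gaussian)},\qquad\qquad
\psi(t)=-\tail(t),\quad\sigma=-1\quad\text{(uniform)}.
\]
In both cases $\psi$ is $1$-Lipschitz.

\subsection{Necessary and sufficient conditions}

The following standard fact is the basis of support enumeration.

\begin{lemma}\label{LemTest}
Almost surely, the two supports of every equilibrium have the same size, and for all non-empty $S,T$ with $|S|=|T|$ the systems
\[
A_{ST}\,y=\alpha\ones,\quad\ones^\top y=1,\qquad\text{and}\qquad
(B_{ST})^\top x=\beta\ones,\quad\ones^\top x=1
\]
have unique solutions $(y,\alpha)$ and $(x,\beta)$. In that case $S$ and $T$ are the supports of an equilibrium if and only if, entrywise,
\begin{equation}\label{EqnTest}
x>0,\qquad y>0,\qquad A_{S^cT}\,y\le\alpha\ones,\qquad(B_{ST^c})^\top x\le\beta\ones .
\end{equation}
\end{lemma}

\begin{proof}
If an equilibrium has supports with $|S|>|T|$, then the square matrix $[A_{S_0T}\ \ \ones]$ is singular for any $S_0\subseteq S$ of size $|T|+1$. Its determinant is a non-zero polynomial in the payoffs, so this has probability zero. The case $|T|>|S|$ is symmetric. The determinants of the two systems are also non-zero polynomials. The last assertion restates~\eqref{EqnNash}.
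\end{proof}

Testing a pair of size $k$ takes $O(k^3+nk)$ operations. \emph{Support enumeration} tests all pairs in order of increasing size and stops at the first success. By Nash's theorem and Lemma~\ref{LemTest}, it almost surely succeeds within $4^n$ tests. On the null set where it does not, one can run any finite algorithm for bimatrix games without affecting the expected time.

\subsection{Witnesses of a prescribed size}

From now on, the size $k$ is in one of two regimes. In the \emph{fixed regime}, $k\ge2$ is a constant. In the \emph{growing regime}, $k=k_n=\lceil2L/\log L\rceil$. In both regimes $k=o(L)$, so that $(CL/k)^{Ck}=n^{o(1)}$ for every constant $C$. We write $e^{O(k)}$ for a quantity between $e^{-Ck}$ and $e^{Ck}$, with $C$ an absolute constant. All assertions are for sufficiently large $n$, and all error terms are uniform over the matrices and index sets involved.

The \emph{weight vector} of an invertible $k\times k$ matrix $M$ is the solution $w$ of $Mw=\sigma\ones$. For each ensemble we define a set $\Wset\subset(0,\infty)^k$ of admissible weight vectors and a set $\Reg$ of \emph{regular} matrices.

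\paragraph{Gaussian ensemble.}
Define $u$ by $\tail(u)=k/n$, so that $u=(1+o(1))\sqrt{2L}$. Let $\Wset$ consist of the vectors $w=z/v$ with
\[
\|z\|=1,\qquad0.99\le\sqrt k\,z_j\le1.01\ \text{ for all }j,\qquad u\le v\le u+1/u .
\]
An invertible matrix $M$ is regular if its weight vector $w=z/v$ lies in $\Wset$ and
\begin{equation}\label{EqnRegGauss}
\|M-v\ones z^\top\|\le4\sqrt k,\qquad|\det M|\ge v\sqrt{k!/3^k}.
\end{equation}

\paragraph{Uniform ensemble.}
Define $\theta>0$ by $\theta^k=nk^{k-1}/k!$, so that $\log\theta=L/k+O(1)$, and set $R=\sqrt{L/k}$. Let $\Wset$ consist of the vectors with entries $w_j=\theta e^{t_j}/k$, where
\[
|t_j|\le R\ \text{ for all }j,\qquad0\le\textstyle\sum_jt_j\le1 .
\]
An invertible matrix $M$ is regular if its weight vector $w$ lies in $\Wset$ and the matrix $U=-M\diag(w)$, whose rows $U_i$ sum to one, satisfies
\begin{equation}\label{EqnRegUnif}
\frac1{C_0k^2}\le U_{ij}\le\frac{C_0\log(2k)}k,\qquad
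\|U_i\|^2\le\frac{C_0}k,\qquad|\det U|\ge(C_0\sqrt k)^{-k}
\end{equation}
for all $i,j$. The absolute constant $C_0$ is chosen in Appendix~\ref{AppFirst}. Since $R+\log\log(2k)=o(L/k)$ in both regimes, the entries of a regular matrix obey
\begin{equation}\label{EqnEntries}
\frac{e^{-R}}{C_0k\theta}\ \le\ -M_{ij}\ \le\ \frac{C_0e^R\log(2k)}{\theta}\ =\ n^{-(1+o(1))/k}\ <\ 1 .
\end{equation}

In both ensembles, $\Reg$ is invariant under permutations of the rows and of the columns. Set $\delta=L^{-2}$.

\begin{definition}
A pair $e=(S,T)$ of $k$-subsets of $\{1,\dots,n\}$ is a \emph{row witness} if $A_{ST}$ is regular and its weight vector $w$ satisfies
\begin{equation}\label{EqnSlack}
\ip{A_{iT}}{w}\le\sigma-\delta\qquad\text{for all }i\notin S .
\end{equation}
It is a \emph{column witness} if $(T,S)$ satisfies the same conditions for $B^\top$. It is a \emph{witness} if it is both.
\end{definition}

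Normalizing the two weight vectors of a witness to have sum one gives an equilibrium of size $k$. Let $I_e$ be the indicator that $e$ is a witness. It depends only on the columns of $A$ indexed by $T$ and the rows of $B$ indexed by $S$.

Let $M$ be a $k\times k$ matrix and $\xi$ a vector in $\real^k$, both with independent entries from the payoff distribution. Put
\[
\pi=\Prob[M\in\Reg],\qquad p(w)=\Prob[\ip\xi w>\sigma-\delta].
\]
As in~\cite{Wai}, we condition on the block $A_{ST}$. This fixes $w$, and the $n-k$ conditions~\eqref{EqnSlack} become independent. Hence a given pair is a row witness with probability
\begin{equation}\label{EqnRho}
\rho=\Exs\big[\ind\{M\in\Reg\}\,(1-p(w))^{n-k}\big],
\end{equation}
where $w$ is the weight vector of $M$. The expected number of witnesses is $\mu=\binom nk^2\rho^2$.

Two pairs $e=(S,T)$ and $e'=(S',T')$ have \emph{overlap} $(a,b)=(|S\cap S'|,|T\cap T'|)$, and we write $|e\cap e'|=a+b$. If $|e\cap e'|=0$, then $I_e$ and $I_{e'}$ are independent.

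\begin{proposition}\label{PropMoments}
In both ensembles and both regimes, $\mu=e^{O(k)}L^{k-1}$. Moreover, for $m\in\{1,2\}$,
\begin{equation}\label{EqnPairs}
\sum_{e\ne e',\ |e\cap e'|\ge m}\Exs[I_eI_{e'}]\ \le\ \mu^2n^{-4m/5+o(1)}+\mu\,n^{-1/100},
\end{equation}
where the sum is over ordered pairs.
\end{proposition}

Thus $\mu$ is of order $L^{k-1}$ in the fixed regime, while $\mu=n^{2+o(1)}$ in the growing regime. We required the weights to be roughly equal in order to obtain~\eqref{EqnPairs}. It forces every row and column of a regular block to be atypical, so replacing even one strategy of a witness is unlikely to give another witness.

\subsection{Proof of Proposition~\ref{PropMoments}}

We use two lemmas about a single block, proved in Appendices~\ref{AppFirst} and~\ref{AppOverlap}.

\begin{lemma}\label{LemFirst}
We have $\pi=e^{O(k)}(k/n)^kL^{(k-1)/2}$, and $p(w)\le2k/n$ for all $w\in\Wset$.
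\end{lemma}

\begin{lemma}\label{LemOverlap}
Fix the entries of an $a\times b$ submatrix of $M$ at arbitrary values, where $a,b\ge1$, and let $\pi_{a,b}$ be the resulting probability that $M$ is regular.
\begin{enumerate}
\item[(a)] If $(a,b)\ne(k,k)$, then $\pi_{a,b}\le n^{-0.97(k^2-ab)/k}$.
\item[(b)] If $a+b\le k/10$, then $\pi_{a,b}\le e^{O(k)}n^{(a+b)/10}\,\pi$.
\end{enumerate}
\end{lemma}

By Lemma~\ref{LemFirst} and~\eqref{EqnRho},
\begin{equation}\label{EqnRhoPi}
e^{-3k}\pi\le\rho\le\pi .
\end{equation}
Since $\binom nk=e^{O(k)}(n/k)^k$, the estimate of $\mu$ follows. To prove~\eqref{EqnPairs}, we bound $\Exs[I_eI_{e'}]$ by the probability that the two blocks of $A$ and the two blocks of $B^\top$ are all regular. Let $(a,b)$ be the overlap.

\paragraph{Analysis of small overlaps:}
Suppose that $ab=0$ or $a+b\le k/10$. In the first case the four blocks are independent, and in the second Lemma~\ref{LemOverlap}(b) applies. Either way, by~\eqref{EqnRhoPi},
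\[
\Exs[I_eI_{e'}]\le e^{O(k)}\rho^4n^{(a+b)/5}.
\]
For a given $e$, the fraction of pairs $e'$ with $|e\cap e'|=h$ is at most $\binom{2k}h(k/n)^h\le(2k^2/n)^h$. These overlaps therefore contribute at most
\[
e^{O(k)}\mu^2\sum_{h\ge m}\big(2k^2n^{-4/5}\big)^h=\mu^2n^{-4m/5+o(1)} .
\]

\paragraph{Analysis of large overlaps:}
In the remaining case $a,b\ge1$, and $d=2k-a-b$ satisfies $1\le d\le1.9k$. Since $ab\le(k-d/2)^2$,
\[
\frac{k^2-ab}k\ \ge\ d-\frac{d^2}{4k}\ \ge\ 0.525\,d .
\]
Applying Lemma~\ref{LemOverlap}(a) to both players gives $\Exs[I_eI_{e'}]\le\pi^2n^{-1.018d}$. For a given $e$, at most $(2kn)^d$ pairs $e'$ have this value of $d$. By~\eqref{EqnRhoPi}, the total contribution is at most
\[
e^{6k}\mu\sum_{d\ge1}\big(2kn^{-0.018}\big)^d\le\mu\,n^{-1/100}.
\]
This completes the proof.\hfill$\square$

\section{Equilibria of small support: tail bounds and running time}\label{SecMain}

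We now pass from the moment estimates to the much smaller failure probabilities that an expected-time analysis requires. We state the bounds and their algorithmic consequences first, and prove the bounds afterwards.

\subsection{Statement of main result}

\begin{theorem}\label{ThmMain}
Let $(A,B)$ be an $n\times n$ game from the Gaussian or the uniform ensemble.
\begin{enumerate}
\item[(a)] For each fixed $k\ge2$ there is $c_k>0$ such that, for all sufficiently large $n$, the game has a witness of size $k$, and hence an equilibrium of size $k$, with probability at least
\[
1-\exp\big(-c_k(\log n)^{k-1}\big).
\]
\item[(b)] There is $c>0$ such that, for all sufficiently large $n$, the game has an equilibrium of size $k_n=\lceil2\log n/\log\log n\rceil$ with probability at least
\[
1-\exp(-c\,n\log\log n).
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark:} For $k=2$, part (a) replaces the logarithmic failure bound of~\cite{BVV} by $n^{-c_2}$. In part (b), what matters is that the exponent grows faster than $n$. A bound $e^{-cn}$ with a small constant $c$ would not offset the $4^n$ tests of a complete search.

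\subsection{Some consequences}

\subsubsection{Support enumeration}

\begin{corollary}\label{CorEnum}
In both ensembles, the running time $\mathcal T$ of support enumeration satisfies $\Exs[\mathcal T^q]=O(n^{7q})$ for every fixed $q\ge1$.
\end{corollary}

\begin{proof}
Let $\mathcal E$ be the event that there is no witness of size three. Outside $\mathcal E$, the search makes $O(n^6)$ tests of cost $O(n)$ each. If there is an equilibrium of size $k_n$, then $\mathcal T\le n^{2k_n+O(1)}=\exp(O(L^2/\log L))$. Almost surely, $\mathcal T=O(4^nn^3)$. Theorem~\ref{ThmMain} now gives
\begin{equation}\label{EqnFallback}
\Exs[\mathcal T^q\,\ind_{\mathcal E}]\ \le\
e^{-c_3L^2}\,e^{O(qL^2/\log L)}+e^{-cn\log\log n}\,e^{O(qn)}\ =\ o(1).\qedhere
\end{equation}
\end{proof}

\subsubsection{Linear expected time}

A witness of size three consists entirely of large payoffs, so it can be found by searching a sparse graph. Set $\tau=0.8\sqrt L$ in the Gaussian ensemble and $\tau=-n^{-0.32}$ in the uniform ensemble. The algorithm has three steps.
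\begin{enumerate}
\item Form the bipartite graph $H$ in which row $i$ is adjacent to column $j$ when $A_{ij}\ge\tau$ and $B_{ij}\ge\tau$.
\item List the copies of $K_{3,3}$ in $H$, and apply the test~\eqref{EqnTest} to each. If one passes, return the equilibrium.
\item Otherwise, run support enumeration.
\end{enumerate}

\begin{corollary}\label{CorLinear}
This algorithm always returns an exact Nash equilibrium. In both ensembles its expected running time is $O(n^2)$.
\end{corollary}

\begin{proof}
Correctness is clear. Step 1 builds the adjacency matrix and adjacency lists of $H$ in time $O(n^2)$. Each payoff is at least $\tau$ with probability at most $n^{-0.32}$, so the edges of $H$ are independent and have probability at most $n^{-0.64}$.

Step 2 is implemented as follows. For each column and each two of its neighbors, append the column to a list kept for those two rows in an $n\times n$ table. Then, for each two rows and each triple $T$ in their list, scan the neighbors of the first column of $T$ for third rows adjacent to all of $T$. Each copy of $K_{3,3}$ is found three times and costs $O(n)$ to test. Beyond $O(n^2)$, the work is bounded by a constant times the sum of four counts: the two-edge paths, the copies of $K_{2,3}$, the copies of $K_{2,3}$ with a pendant edge, and $n$ times the copies of $K_{3,3}$. The expectation of this sum is
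\[
O\big(n^{3-1.28}+n^{5-3.84}+n^{6-4.48}+n\cdot n^{6-5.76}\big)=O(n^{1.72}).
\]

Finally, every entry of a regular $3\times3$ matrix is at least $\tau$. In the Gaussian ensemble, \eqref{EqnRegGauss} bounds the entries below by $0.99u/\sqrt3-4\sqrt3$, and $0.99\sqrt{2/3}>0.8$. In the uniform ensemble, \eqref{EqnEntries} bounds them below by $-n^{-1/3+o(1)}$. So every witness of size three is a copy of $K_{3,3}$ in $H$, and up to a null set Step 3 is reached only on the event $\mathcal E$. By~\eqref{EqnFallback}, its expected cost is $o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmMain}(a)}

In the fixed regime $\mu$ is of order $L^{k-1}$, so the sum~\eqref{EqnPairs} with $m=1$ is $o(1)$. This has two consequences. With probability tending to one, any two distinct witnesses satisfy $|e\cap e'|=0$. Also, the number of witnesses has variance at most $\mu+o(1)$. By Chebyshev's inequality, with probability at least $1/2$ there are $h=\lceil\mu/2\rceil$ pairwise disjoint witnesses.

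View the game as a point in a product space with $2n$ coordinates, namely the columns of $A$ and the rows of $B$. Let $\mathcal B$ be the set of games with no witness of size $k$. If a game has $h$ disjoint witnesses, then they are determined by $h$ disjoint sets of $2k$ coordinates each. Every game in $\mathcal B$ differs from it in at least one coordinate of each set. Giving these $2kh$ coordinates the weight $(2kh)^{-1/2}$, we see that its convex distance from $\mathcal B$ is at least $\sqrt{h/(2k)}$. Talagrand's inequality (Lemma~\ref{LemTalagrand} in Appendix~\ref{AppConc}) yields
\[
\Prob[\mathcal B]\le2\exp\Big(-\frac h{8k}\Big)\le2\exp\Big(-\frac\mu{16k}\Big),
\]
which proves part (a).\hfill$\square$

\subsection{Proof of Theorem~\ref{ThmMain}(b)}

Throughout this subsection $k=k_n$, so that $k\to\infty$ and $\mu=n^{2+o(1)}$. Adding the diagonal terms to~\eqref{EqnPairs} gives
\begin{equation}\label{EqnPairsTwo}
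\sum_{|e\cap e'|\ge2}\Exs[I_eI_{e'}]\le\mu^2n^{-3/2},
\end{equation}
where $e=e'$ is now allowed. We work with the Gaussian matrices $(G,G')$.

\subsubsection{Some preliminary results}

The first lemma is deterministic, and is proved in Appendix~\ref{AppRegular}.

\begin{lemma}\label{LemRegular}
Let $M=\psi(\Gamma)$ be regular, with weight vector $w$.
\begin{enumerate}
\item[(a)] We have $\|M^{-1}\|\le n^{o(1)}$, $\ n^{-o(1)}\le w_j\le n^{o(1)}$, and $|\Gamma_{ij}|\le2\sqrt L$ for all $i,j$.
\item[(b)] Let $\widetilde w$ satisfy $|\widetilde w_j/w_j-1|\le10^{-3}$ for all $j$. If $g\in\real^k$ and $\ip{\psi(g)}{\widetilde w}\ge\sigma-\delta$, then $\|g\|_1>0.96\sqrt{2kL}$.
\end{enumerate}
\end{lemma}

Say that row $i$ is \emph{exposed on $T$} if $\|G_{iT}\|_1\ge0.95\sqrt{2kL}$. Likewise, column $j$ is \emph{exposed on $S$} if $\|G'_{Sj}\|_1\ge0.95\sqrt{2kL}$. If $A_{ST}$ is regular, then by Lemma~\ref{LemRegular}(b) the rows of $S$ are exposed on $T$, and so is every row that violates~\eqref{EqnSlack}. The \emph{critical entries} of a witness $(S,T)$ are the entries $G_{ij}$ with $j\in T$ and row $i$ exposed on $T$, together with the entries $G'_{ij}$ with $i\in S$ and column $j$ exposed on $S$.

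A witness survives a sizeable perturbation, provided that its critical entries hardly move. For a perturbation $(\Delta,\Delta')$ of $(G,G')$ and a witness $e=(S,T)$, put
\[
Q_1(e)=\sum_{i=1}^n\sum_{j\in T}\Delta_{ij}^2+\sum_{i\in S}\sum_{j=1}^n(\Delta'_{ij})^2,
\]
and let $Q_2(e)$ be the part of this sum that comes from the critical entries of $e$.

\begin{lemma}\label{LemStable}
Suppose that all entries of $G$ and $G'$ are at most $L$ in absolute value. Let $e=(S,T)$ be a witness with $Q_1(e)\le10^{-4}L$ and $Q_2(e)\le n^{-1/5}$. Then the game $(\psi(G+\Delta),\psi(G'+\Delta'))$ has an equilibrium with supports $S$ and $T$.
\end{lemma}

\begin{proof}
Let $\widetilde A=\psi(G+\Delta)$. All entries of $G_{ST}$ are critical, so $\|\widetilde A_{ST}-A_{ST}\|\le n^{-1/10}$. By Lemma~\ref{LemRegular}(a), the matrix $\widetilde A_{ST}$ is invertible, and its weight vector satisfies $\|\widetilde w-w\|\le n^{-1/10+o(1)}$. In particular $|\widetilde w_j/w_j-1|\le10^{-3}$ for all $j$, and $\widetilde w>0$.

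Let $i\notin S$. If row $i$ is exposed on $T$ in the original game, then $\|\widetilde A_{iT}-A_{iT}\|\le n^{-1/10}$ and $\|A_{iT}\|\le L\sqrt k$. Therefore
\[
\ip{\widetilde A_{iT}}{\widetilde w}\le\ip{A_{iT}}w+n^{-1/10+o(1)}\le\sigma-\delta+n^{-1/10+o(1)}<\sigma .
\]
If row $i$ is not exposed on $T$, then
\[
\|G_{iT}+\Delta_{iT}\|_1\le0.95\sqrt{2kL}+\sqrt{kQ_1(e)}\le0.96\sqrt{2kL},
\]
and Lemma~\ref{LemRegular}(b) gives $\ip{\widetilde A_{iT}}{\widetilde w}<\sigma$. Hence the best responses to $\widetilde w/\|\widetilde w\|_1$ are exactly the rows in $S$. The same argument applies to the column player.
\end{proof}

We also need precise estimates for two witnesses that share a single strategy.

\begin{lemma}\label{LemSingle}
Let $e=(S,T)$ and $e'=(S',T')$ have overlap $(0,1)$. Then:
\begin{enumerate}
\item[(a)] $\Exs[I_eI_{e'}]\le(1+n^{-1/2})\rho^4$;
\item[(b)] the probability that $e$ and $e'$ are witnesses and that some row is exposed on both $T$ and $T'$ is at most $n^{-0.6}\rho^4$.
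\end{enumerate}
The same holds for overlap $(1,0)$, with rows and columns interchanged.
\end{lemma}

\begin{proof}
Since $S\cap S'=\emptyset$, the two pairs are both column witnesses with probability exactly $\rho^2$, independently of $A$. It remains to consider $A$. Let $T\cap T'=\{j\}$.

A standard Gaussian vector $g$ of dimension at most $k$ satisfies $\Prob[\|g\|_1\ge t]\le2^ke^{-t^2/(2k)}$ for $t\ge0$, by a union bound over signs. So, given a value of $G_{ij}$ with $|G_{ij}|\le2\sqrt L$, row $i$ is exposed on $T$ with probability at most
\begin{equation}\label{EqnExposed}
2^k\exp\Big(-\frac{(0.95\sqrt{2kL}-2\sqrt L)^2}{2k}\Big)=n^{-0.9025+o(1)}\le n^{-0.9}.
\end{equation}
The same bound holds for $T'$, and the two events are independent given $G_{ij}$. Since $\Prob[|G_{ij}|>2\sqrt L]\le2n^{-2}$, a row is exposed on both sets with probability at most $2n^{-1.8}$.

Condition on the independent blocks $A_{ST}$ and $A_{S'T'}$, and suppose that they are regular, with weight vectors $w$ and $w'$. A row outside $S\cup S'$ that violates~\eqref{EqnSlack} for both pairs is exposed on both sets. It therefore satisfies both constraints with probability at most
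\[
1-p(w)-p(w')+2n^{-1.8}\le(1-p(w))(1-p(w'))(1+4n^{-1.8}).
\]
Multiply over these $n-2k$ rows, and compare with~\eqref{EqnRho}. Both pairs are row witnesses with probability at most
\[
\rho^2\,(1-2k/n)^{-2k}\,(1+4n^{-1.8})^n\le(1+n^{-1/2})\rho^2 .
\]
This proves (a).

For (b), keep the same conditioning. If $i\in S$, then $|G_{ij}|\le2\sqrt L$ by Lemma~\ref{LemRegular}(a), and the entries of row $i$ in $T'\setminus\{j\}$ have not been conditioned on. By~\eqref{EqnExposed}, this row is exposed on $T'$ with probability at most $n^{-0.9}$. The case $i\in S'$ is symmetric. Hence some row is exposed on both sets with conditional probability at most $2n^{-0.8}+2kn^{-0.9}\le n^{-0.7}$. The probability in (b) is then at most $n^{-0.7}\pi^2\rho^2$, and~\eqref{EqnRhoPi} completes the proof.
\end{proof}

\subsubsection{Main argument}

We select a family of witnesses that is spread evenly over the strategies and over the critical entries. We then show that no perturbation of moderate norm destroys the whole family.

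\paragraph{Analysis of the loads:}
Let $N_j$ be the number of witnesses $(S,T)$ with $j\in T$. Its mean is $\mu_1=\mu k/n$, and
\[
\sum_j\Exs[N_j^2]=\sum_{e,e'}|T\cap T'|\;\Exs[I_eI_{e'}].
\]
By Lemma~\ref{LemSingle}(a), the pairs with overlap $(0,1)$ contribute at most $(1+n^{-1/2})n\mu_1^2$. By~\eqref{EqnPairsTwo}, the others contribute at most $k\mu^2n^{-3/2}$. It follows that $\sum_j\var(N_j)\le2k^2\mu^2n^{-3/2}$.

Call column $j$ \emph{overloaded} if $N_j>2\mu_1$. In that case $N_j\le2(N_j-\mu_1)^2/\mu_1$. The expected number of witnesses that use an overloaded column is therefore at most
\[
\frac2{\mu_1}\sum_j\var(N_j)\le4k\mu n^{-1/2}=o(\mu).
\]
Overloaded rows are defined and treated in the same way.

\paragraph{Analysis of the conflicts:}
Say that two witnesses, not necessarily distinct, \emph{conflict} if they have a critical entry in common. This requires $|e\cap e'|\ge1$. If $|e\cap e'|=1$, it requires the event in Lemma~\ref{LemSingle}(b). By that lemma and~\eqref{EqnPairsTwo}, the expected number of ordered conflicting pairs is at most
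\[
\mu^2n^{-3/2}+\mu^2\,\frac{2k^2}n\,n^{-0.6}\le2\mu^2n^{-3/2}.
\]
So the expected number of witnesses that conflict with more than $\mu n^{-5/4}$ witnesses is at most $2\mu n^{-1/4}=o(\mu)$.

\paragraph{Selection of the family:}
Let $\Fam$ be the set of witnesses that use no overloaded row or column, and that conflict with at most $\mu n^{-5/4}$ witnesses. We have shown that $\Exs|\Fam|\ge(1-o(1))\mu$. By construction:
\begin{enumerate}
\item[(i)] each row and each column is used by at most $2\mu k/n$ members of $\Fam$;
\item[(ii)] each entry of $G$ or $G'$ is critical for at most $\mu n^{-5/4}$ members of $\Fam$.
\end{enumerate}
Property (i) implies that $|\Fam|\le2\mu$ always. Together with the bound on the mean, this gives $\Prob[|\Fam|\ge\mu/2]\ge1/4$. Let $\Good$ be the set of pairs $(G,G')$ for which $|\Fam|\ge\mu/2$ and all entries are at most $L$ in absolute value. Then $\Prob[\Good]\ge1/5$.

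\paragraph{Concentration:}
Set
\[
r^2=\frac{10^{-4}}{12}\cdot\frac{nL}{k}.
\]
Take any $(G,G')\in\Good$ and any perturbation with $\|\Delta\|_F^2+\|\Delta'\|_F^2\le r^2$. By (i) and (ii),
\[
\frac1{|\Fam|}\sum_{e\in\Fam}Q_1(e)\le\frac{4kr^2}n,\qquad\qquad
\frac1{|\Fam|}\sum_{e\in\Fam}Q_2(e)\le2n^{-5/4}r^2 .
\]
By Markov's inequality, each of $Q_1$ and $Q_2$ exceeds three times its bound on at most one third of $\Fam$. So some $e\in\Fam$ satisfies
\[
Q_1(e)\le\frac{12kr^2}n=10^{-4}L,\qquad Q_2(e)\le6n^{-5/4}r^2\le n^{-1/5}.
\]
By Lemma~\ref{LemStable}, the perturbed game has an equilibrium of size $k$.

We have shown that a point of $\real^{2n^2}$ whose game has no equilibrium of size $k$ lies at distance at least $r$ from $\Good$. Gaussian concentration (Lemma~\ref{LemMaurey} in Appendix~\ref{AppConc}) bounds the probability of this by $5e^{-r^2/4}$. Since $L/k=(\frac12+o(1))\log\log n$, part (b) follows.\hfill$\square$

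\section{Discussion}\label{SecDiscussion}

In square games with independent Gaussian or uniform payoffs, an exact Nash equilibrium can be computed in expected time proportional to the number of payoffs. The reason is that equilibria of small support are numerous and stable enough for their absence to be a large deviation.

The bounds are asymptotic. The estimates in the growing regime take effect only for very large $n$, so the constant that our proof gives in Corollary~\ref{CorLinear} has no practical meaning. We have not proved lower bounds on the failure probabilities, and we do not claim that the exponents in Theorem~\ref{ThmMain} are optimal. The payoff distribution enters that theorem only through the Lipschitz map $\psi$ and Lemmas~\ref{LemFirst}--\ref{LemRegular}. It would be interesting to know which other distributions admit polynomial expected time, and what happens for very unbalanced games or for negatively correlated payoffs.

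\appendix

\section{Some concentration results}\label{AppConc}

In a product of probability spaces, the convex distance from a point $\omega$ to a set $\mathcal B$ is
\[
d_c(\omega,\mathcal B)=\sup_{\alpha\ge0,\ \|\alpha\|=1}\ \inf_{\omega'\in\mathcal B}\ \sum_{i:\ \omega_i\ne\omega'_i}\alpha_i .
\]

\begin{lemma}[Talagrand~\cite{Tal}]\label{LemTalagrand}
For a product measure, a measurable set $\mathcal B$ and $t\ge0$, we have $\Prob[\mathcal B]\;\Prob[d_c(\cdot,\mathcal B)\ge t]\le e^{-t^2/4}$.
\end{lemma}

\begin{lemma}[Maurey~\cite{Mau}]\label{LemMaurey}
For the standard Gaussian measure in any dimension, a Borel set $\Good$ and $t\ge0$, we have $\Prob[\Good]\;\Prob[\operatorname{dist}(\cdot,\Good)\ge t]\le e^{-t^2/4}$, where the distance is Euclidean.
\end{lemma}

We use two further standard facts. A $k\times k$ standard Gaussian matrix has operator norm greater than $4\sqrt k$ with probability at most $e^{-2k}$~\cite{DS}. The median of a $\chi^2_m$ variable exceeds $m-2/3$, and hence $m/3$~\cite{CR}.

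\section{Auxiliary lemma}

The following change of variables is an elementary case of the Kac--Rice formula.

\begin{lemma}\label{LemChange}
Let $M$ be a $k\times k$ matrix with independent entries, some of which may be constant, and suppose that those in the last column have density $f$. For $w\in\Wset$, let $M[w]$ be obtained from $M$ by replacing the last column with the vector $c(w)$ for which $M[w]\,w=\sigma\ones$. Then
\begin{equation}\label{EqnChange}
\Prob[M\in\Reg]=\int_{\Wset}\Exs\Big[\ind\{M[w]\in\Reg\}\;|\det M[w]|\;\prod_{i=1}^k\frac{f(c_i(w))}{w_k}\Big]\,dw .
\end{equation}
\end{lemma}

\begin{proof}
Condition on the first $k-1$ columns. Differentiating $M[w]\,w=\sigma\ones$ shows that the map $w\mapsto c(w)$ has derivative $-M[w]/w_k$. This map is a bijection from $\{w\in\Wset:M[w]\in\Reg\}$ onto the set of last columns that make the matrix regular, because a regular matrix determines its weight vector. The claim is the change of variables formula for this map.
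\end{proof}

The factors $f(c_i(w))/w_k$ are independent. The mean of the $i$th factor is the density at $\sigma$ of $\ip{M_i}w$, where $M_i$ is the $i$th row. We denote this mean by $f_i(w)$. Weighting the law of $M[w]$ by the normalized product of these factors gives the conditional law of $M$ given $Mw=\sigma\ones$.

\section{Lemmas on regular matrices}

\subsection{Proof of Lemma~\ref{LemFirst}}\label{AppFirst}

For each ensemble we give functions $h$ and $D$ on $\Wset$ with three properties. When no entry is fixed, $f_i(w)\le h(w)$. A regular matrix with weight vector $w$ has $|\det M|=e^{O(k)}D(w)$. Finally,
\begin{equation}\label{EqnJ}
\pi=e^{O(k)}J,\qquad\text{where}\qquad J=\int_{\Wset}h(w)^kD(w)\,dw .
\end{equation}
We then evaluate $J$.

\paragraph{Gaussian ensemble.}
For $w=z/v$, the variable $\ip\xi w$ is $N(0,v^{-2})$. So $f_i(w)=h(w)$, where $h(w)=v\varphi(v)$. By the Mills ratio estimate, $h(w)$ is within a constant factor of $u^2k/n$. Since $u^2\delta\to0$, the same estimate gives $p(w)\le\tail(u-u\delta)\le2k/n$.

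Suppose that $Mz=v\ones$, and put $N=M-v\ones z^\top$. Use an orthonormal basis starting with $z$ in the domain, and one starting with $\ones/\sqrt k$ in the range. Then $M$ is block triangular, and
\[
|\det M|=v\sqrt k\,|\det N_0|,
\]
where $N_0$ is the $(k-1)\times(k-1)$ compression of $N$ to a map from $z^\perp$ to $\ones^\perp$. Together with~\eqref{EqnRegGauss}, this shows that a regular matrix has $|\det M|=e^{O(k)}D(w)$, where $D(w)=uk^{k/2}$.

Given $Mz=v\ones$, the matrix $N$ is distributed as a standard Gaussian matrix multiplied by $I-zz^\top$. Thus $\|N\|>4\sqrt k$ has probability at most $e^{-2k}$, and $N_0$ is a standard Gaussian matrix. The variable $(\det N_0)^2$ is a product of independent $\chi^2_1,\dots,\chi^2_{k-1}$ variables, so it is at least $(k-1)!/3^{k-1}$ with probability at least $2^{1-k}$. Both conditions in~\eqref{EqnRegGauss} therefore hold with conditional probability at least $2^{1-k}-e^{-2k}\ge2^{-k}$. Lemma~\ref{LemChange} now gives~\eqref{EqnJ}.

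The admissible vectors $z$ form a subset of the unit sphere of area $e^{O(k)}k^{-k/2}$. The upper bound is the area of the whole sphere. For the lower bound, note that the part of the unit ball lying in the cone over this subset contains the cube $k^{-1/2}[0.995,1]^k$. In polar coordinates, the volume of $\Wset$ is
\[
e^{O(k)}k^{-k/2}\int_u^{u+1/u}v^{-k-1}\,dv=e^{O(k)}k^{-k/2}u^{-k-2}.
\]
Hence $J=e^{O(k)}(k/n)^ku^{k-1}$, as required.

\paragraph{Uniform ensemble.}
For $w\in\Wset$, the simplex $\{\zeta\ge0:\ip\zeta w\le1\}$ has volume
\[
\frac1{k!\prod_jw_j}=\frac kn\,e^{-\sum_jt_j}.
\]
It follows that $p(w)\le(1+\delta)^kk/n\le2k/n$. Comparing the uniform law on the cube with Lebesgue measure on the orthant also gives $f_i(w)\le h(w)$, where $h(w)=1/((k-1)!\prod_jw_j)$. This quantity lies between $k^2/(en)$ and $k^2/n$. By~\eqref{EqnRegUnif} and Hadamard's inequality, a regular matrix has $|\det M|=e^{O(k)}D(w)$, where $D(w)=k^{-k/2}/\prod_jw_j$.

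By~\eqref{EqnEntries}, every matrix $U$ satisfying~\eqref{EqnRegUnif} corresponds to a matrix $M$ with entries in $(-1,0)$, where the payoff density equals one. So~\eqref{EqnChange} reads
\[
\pi=\int_{\Wset}\frac{h(w)^k}{\prod_jw_j}\;\Exs\big[|\det U|\;\ind\{U\text{ satisfies }\eqref{EqnRegUnif}\}\big]\,dw,
\]
where the rows of $U$ are independent and uniform on the probability simplex. To obtain~\eqref{EqnJ}, it suffices to show that~\eqref{EqnRegUnif} holds with probability at least $128^{-k}$ when $C_0$ is large enough.

Write $U_i=E_i/s_i$, where the vectors $E_i$ have independent standard exponential entries and $s_i=\sum_jE_{ij}$. Let $d_i$ be the distance from $E_i$ to the span of $E_1,\dots,E_{i-1}$, and condition on these earlier vectors. For a unit vector $\nu$, the variable $X=\ip\nu{E_i}$ has variance one and fourth central moment at most $9$. Therefore
\[
(\Exs X^4)^{1/2}\le(|\Exs X|+\sqrt3)^2\le4\,\Exs X^2 .
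\]
Summing over an orthonormal basis of the orthogonal complement of the span gives $\Exs d_i^2\ge k-i+1$ and $(\Exs d_i^4)^{1/2}\le4\,\Exs d_i^2$. By the Paley--Zygmund inequality, $d_i^2\ge(k-i+1)/2$ with probability at least $1/64$.

For a large absolute constant $C$, the four bounds
\[
\|E_i\|^2\le Ck,\qquad s_i\ge k/C,\qquad\max_jE_{ij}\le C\log(2k),\qquad\min_jE_{ij}\ge1/(Ck)
\]
fail with total probability at most $1/128$. This follows from Markov's inequality, using $\Exs\|E_i\|^2=2k$ and $\Exs[1/s_i]=1/(k-1)$, and from union bounds over $j$. So with probability at least $128^{-k}$, every row satisfies these four bounds and the bound on $d_i$. In that case $s_i\le\sqrt C\,k$ and $|\det U|=\prod_i(d_i/s_i)$, and~\eqref{EqnRegUnif} holds with a constant $C_0$ that depends only on $C$.

It remains to evaluate $J$. We have $\prod_j(dw_j/w_j)=dt$, and the admissible vectors $t$ form a set of volume between $(R/2)^{k-1}$ and $(2R)^{k-1}$. For the lower bound, choose $t_1,\dots,t_{k-1}$ in turn from $[-R/2,R/2]$, each with sign opposite to that of the running sum. The sum then stays in $[-R/2,R/2]$, which leaves an interval of length one for $t_k$. Hence
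\[
J=e^{O(k)}(k^2/n)^k\,k^{-k/2}R^{k-1}=e^{O(k)}(k/n)^kL^{(k-1)/2}.
\]
This completes the proof.\hfill$\square$

\subsection{Proof of Lemma~\ref{LemOverlap}}\label{AppOverlap}

\paragraph{Part (a).}
There are $m=k^2-ab\ge k$ free entries. In the uniform ensemble, \eqref{EqnEntries} confines each of them to an interval of length $n^{-(1+o(1))/k}$, which gives the claim.

In the Gaussian ensemble, split the free positions into two rectangles. By~\eqref{EqnRegGauss}, the sum of the free entries of a regular matrix is at least
\[
\frac{0.99\,um}{\sqrt k}-4\sqrt k\,\sqrt{2m}\ \ge\ \frac m{\sqrt k}\big(0.99\,u-6\sqrt k\big).
\]
This sum is $N(0,m)$, and $\sqrt k=o(u)$. So $\pi_{a,b}\le\exp(-(0.99^2-o(1))Lm/k)$, which again gives the claim.

\paragraph{Part (b).}
By permutation invariance, we may assume that the fixed submatrix $Z$ occupies the first $a$ rows and the first $b$ columns. We may also assume that $Z$ is a submatrix of some regular matrix, since otherwise $\pi_{a,b}=0$. The last column is free, so Lemma~\ref{LemChange} gives
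\[
\pi_{a,b}\le e^{O(k)}\int_{\Wset}D(w)\prod_{i=1}^kf_i(w)\,dw .
\]
Here $f_i(w)\le h(w)$ for $i>a$. In view of~\eqref{EqnJ}, it is enough to show that
\begin{equation}\label{EqnRatio}
\prod_{i\le a}\frac{f_i(w)}{h(w)}\le2^kn^{(a+b)/10}\qquad\text{for all }w\in\Wset .
\end{equation}
We use the bound $ab/k\le(a+b)^2/(4k)\le(a+b)/40$.

In the Gaussian ensemble, let $w=z/v$ and $m_i=\sum_{j\le b}Z_{ij}z_j$. For $i\le a$, the variable $\ip{M_i}z$ is $N(m_i,s^2)$, where $s^2=\sum_{j>b}z_j^2\in[1/4,1]$. Hence
\[
f_i(w)=\frac vs\,\varphi\Big(\frac{v-m_i}s\Big)\le2v\,\varphi(v-m_i)\le2h(w)\,e^{vm_i}.
\]
By~\eqref{EqnRegGauss}, we have $\|Z\|\le1.01(u+1/u)\sqrt{ab/k}+4\sqrt k$. Consequently
\[
v\sum_{i\le a}m_i\le1.01\,v\,\|Z\|\sqrt{ab/k}\le\frac{3Lab}k+O(\sqrt L)(a+b)\le\frac{L(a+b)}{10},
\]
which proves~\eqref{EqnRatio}.

In the uniform ensemble, for $i\le a$ the number $f_i(w)$ is the density of $\sum_{j>b}w_j|M_{ij}|$ at a point that is at most one. Comparison with Lebesgue measure on the orthant gives
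\[
f_i(w)\le\frac1{(k-b-1)!\prod_{j>b}w_j}\le h(w)\prod_{j\le b}(kw_j)\le h(w)\,(\theta e^R)^b .
\]
Since $(\theta e^R)^{ab}=n^{(1+o(1))ab/k}$, the bound~\eqref{EqnRatio} follows.\hfill$\square$

\subsection{Proof of Lemma~\ref{LemRegular}}\label{AppRegular}

Recall that $k=k_n$ here. For an invertible $k\times k$ matrix $X$, the arithmetic-geometric mean inequality, applied to the squares of its $k-1$ largest singular values, gives
\begin{equation}\label{EqnInverse}
\|X^{-1}\|\le\frac1{|\det X|}\Big(\frac{\|X\|_F^2}{k-1}\Big)^{(k-1)/2}.
\end{equation}

\paragraph{Gaussian ensemble.}
By~\eqref{EqnRegGauss}, we have $\|M\|_F^2=O(kL)$. So~\eqref{EqnInverse} gives $\|M^{-1}\|\le(CL/k)^{k/2}=n^{o(1)}$. Each $w_j$ is of order $(kL)^{-1/2}$, and $|\Gamma_{ij}|\le1.01v/\sqrt k+4\sqrt k=o(\sqrt L)$. This proves (a). Under the hypotheses of (b),
\[
1-\delta\le\ip g{\widetilde w}\le\frac{1.001\cdot1.01}{u\sqrt k}\,\|g\|_1 ,
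\]
so that $\|g\|_1\ge0.98\sqrt{2kL}$.

\paragraph{Uniform ensemble.}
The quantities $\theta$, $e^R$ and $k$ are all $n^{o(1)}$, which gives the bounds on $w_j$. By~\eqref{EqnRegUnif} and~\eqref{EqnInverse}, we have $\|U^{-1}\|\le e^{O(k)}$. Hence $M^{-1}=-\diag(w)U^{-1}$ has norm at most $n^{o(1)}$. By~\eqref{EqnEntries}, we have $n^{-o(1)}\le\tail(\Gamma_{ij})\le1/2$, so $0\le\Gamma_{ij}=o(\sqrt L)$. This proves (a).

Under the hypotheses of (b), we have $\sum_j\widetilde w_j\tail(g_j)\le1+\delta$, and therefore $\frac1k\sum_j\tail(g_j)\le2e^R/\theta$. By Markov's inequality, at least $0.99k$ indices $j$ satisfy
\[
\tail(g_j)\le200e^R/\theta=\exp\big(-(1+o(1))L/k\big).
\]
Since $L/k\to\infty$, each such index has $g_j\ge(1-o(1))\sqrt{2L/k}$. It follows that $\|g\|_1\ge0.98\sqrt{2kL}$.\hfill$\square$

\end{document}
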